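# Phase separation of multicomponent Bose gases beyond mean-field theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Excitons in cuprous oxide form a Bose gas with several components, and mean-field theory predicts that they demix if their mutual repulsion is strong. We prove such a transition for the quantum many-body system. We consider $K$ species with arbitrary masses and contact interactions, regularized on a lattice in $d\ge2$ dimensions. At weak coupling, every nondegenerate first-order transition of the Thomas–Fermi energy survives as a true density jump in the thermodynamic limit. This holds at all temperatures up to a fixed fraction of the degeneracy temperature and requires no symmetry between the species. Applied to para- and orthoexcitons, the result excludes a bulk phase of intermediate composition between the separated ones.

## 1 Introduction

In the mean-field theory of atomic condensates, two species separate if $h_{12}^2>h_{11}h_{22}$ [1]. Sobkowiak et al. [2] treated para-, ortho(+)- and ortho(−)excitons in Cu$_2$O within the Popov, local density and Thomas–Fermi approximations. They found numerically that the ortho condensates separate with a finite overlap, in which the paraexcitons are depleted. What remains beyond these approximations was left open. Caution is needed: Hartree–Fock and Popov theories predict thermal demixing [3,4] that Monte Carlo simulations do not confirm [5].

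Rigorous work has derived the Gross–Pitaevskii functional for miscible ground states [6] and has analysed segregation within that functional [7]. The general tools for quantum phase coexistence do not apply here. Quantum Pirogov–Sinai theory [8] needs small hopping, chessboard estimates [9] need reflection positivity, and the quantum Peierls argument of [10] concerns a broken discrete symmetry. We know of no published proof of demixing in the thermodynamic limit for a weakly interacting Bose mixture at positive temperature.

We give such a proof, for arbitrary masses and asymmetric couplings. It uses the contours of Pirogov–Sinai theory [11] and, as in [12], concludes from a forbidden range of densities. Shearer's entropy inequality has been used in Peierls arguments before [13]. Here its quantum version, applied to a random tiling, compares each domain with the exact bulk free energy. No expansion about the gapless phases is needed.

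## 2 Multicomponent exciton systems

### 2.1 Thermodynamics

We regularize the contact Hamiltonian of [2] in the usual way [14], on a periodic cubic lattice $\Lambda$ of spacing $b$ with $L^d$ sites, $d\ge2$ and $L$ large. With $t_i=\hbar^2/2M_ib^2$ and contact strengths $b^dh_{ij}/\nu$,

$$H=\nu\sum_{\langle xy\rangle}\kappa_{xy}+\nu\sum_xW_\mu(\rho_x),\tag{1}$$

$$\kappa_{xy}=\frac1\nu\sum_{i=1}^Kt_i\,(a_{ix}-a_{iy})^\dagger(a_{ix}-a_{iy}),\qquad W_\mu(\rho)=\tfrac12\,\rho\cdot h\rho-\mu\cdot\rho .$$

Here $\rho_x=(n_{1x},\dots,n_{Kx})/\nu$. A shift $h_{ii}/2\nu$ from normal ordering has been absorbed into $\mu_i$. The $t_i>0$ and the symmetric matrix $h$ are fixed. We assume $\rho\cdot h\rho>0$ for nonzero $\rho\in\mathbb R_+^K$, which covers all repulsive mixtures.

Set $\beta=1/T$, $\theta=T/\nu$ and $Z=\mathrm{Tr}\,e^{-\beta H}$. The large parameter is

$$\lambda=\min(\nu,\ \nu/T).$$

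In three dimensions the ideal lattice gas at filling $\nu$ condenses at $T\propto\nu$. Large $\lambda$ therefore means weak coupling and any temperature below a fixed fraction of this scale.

We work near a point $\mu^*$ with the following property.

**(H)** $W\equiv W_{\mu^*}$ has finitely many minimizers $r_1,\dots,r_Q$ in $\mathbb R_+^K$, and $\partial_iW(r_q)>0$ whenever species $i$ is absent from $r_q$.

We add a constant to $W_\mu$ so that $\min W=0$, and define

$$u_r(\rho)=\sum_i(\sqrt{\rho_i}-\sqrt{r_i})^2,\qquad \phi_q(\rho)=|\rho-r_q|-\min_{q'}|\rho-r_{q'}| .$$

The function $\phi_q$ is bounded and 2-Lipschitz. Writing $u_q=u_{r_q}$, we have

$$u_q\le C\,(W+\phi_q).\tag{2}$$

Indeed, $h$ is positive definite on the species present in $r_q$, because this minimizer is isolated. Near $r_q$, $W$ thus grows quadratically in these species and linearly in the others, as does $u_q$. For large $|\rho|$, (2) follows from the quadratic growth of $W$. Elsewhere it follows by compactness, since $W+\phi_q$ vanishes only at $r_q$.

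Let $\omega$ be a state with finite second moments of the $\rho_x$. For $X\subset\Lambda$, let $S(X)$ be the entropy of its restriction to $X$, and put

$$F_X(\omega)=\sum_{x\in X}\langle W_\mu(\rho_x)\rangle+\sum_{xy\subset X}\langle\kappa_{xy}\rangle-\theta\,\big[S(X)-K|X|\ln\nu\big].$$

The Gibbs state minimizes $F_\Lambda$, and we call the minimum $f|\Lambda|$. The pressure, up to normalization, is the convex function $p(\mu)=-\lim_{L\to\infty}f$. Its gradient is the mean of $\rho_x$.

Let $\Delta_X=F_X-f|X|$ and $\Delta=\Delta_\Lambda\ge0$. Since $\kappa_{xy}\ge0$ and entropy is subadditive,

$$\Delta\ge\sum_k\Delta_{X_k}\quad\text{for every partition }\{X_k\}\text{ of }\Lambda .\tag{3}$$

Constants $C,c>0$ never depend on $L,\nu,T$, the sets or the states. The symbol $\epsilon_0$ denotes positive quantities that vanish as $\lambda\to\infty$. The symbol $\epsilon$ denotes quantities that vanish if, in addition, $\mu\to\mu^*$. We always take $\epsilon$ small, except in Lemmas 1 and 2(a), which hold for $\mu$ in any bounded set and do not use (H).

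### 2.2 Cutting and gluing

The first lemma says that regions of similar density can be joined cheaply, whatever their quantum phases are.

**Lemma 1.** *Let $B$ be a set of bonds, and let $B^+$ consist of their endpoints and the neighbours of these. For every state, and for $r$ in a fixed bounded subset of $\mathbb R_+^K$,*

$$\Delta-\sum_{xy\in B}\langle\kappa_{xy}\rangle\ \ge\ -C\sum_{x\in B^+}\big(\langle u_r(\rho_x)\rangle+\epsilon_0\big).\tag{4}$$

*Proof.* Let $m=\lceil\sqrt\lambda\,\rceil$ and orient the bonds of $B$. To each of these bonds and each species attach a register with basis $|1\rangle,\dots,|m\rangle$ and cyclic shift $R|k\rangle=|k+1\rangle$. Define $\tilde H$ by replacing $a_{ix}-a_{iy}$ with $a_{ix}-Ra_{iy}$ on $B$.

Diagonalizing the shifts multiplies the hopping amplitudes by phases. Without these phases, every term in the expansion of the trace in powers of the hopping is positive. This gives the diamagnetic inequality [15]

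$$\mathrm{Tr}\,e^{-\beta\tilde H}\le m^{K|B|}Z .\tag{5}$$

Let $U_{ix}|n_{ix}\rangle=|n_{ix}+1\rangle$. The map

$$V=\prod_{i,\ xy\in B}\ \frac1{\sqrt m}\sum_{k=1}^mU_{ix}^{\,k}\,U_{iy}^{\,m-k}\otimes|k\rangle$$

is an isometry, so $V\omega V^\dagger$ has the same entropy as $\omega$. For given register values, $V$ adds $j_x\le2dm$ particles of a given species at $x$. We estimate the energy of $V\omega V^\dagger$, dropping the species index.

*Bonds in $B$.* If the register has the value $k<m$, the term $a_x^\dagger a_yR$ contributes the diagonal operator

$$\sqrt{(n_x+j_x+1)(n_y+j_y)}\ \ge\ \sqrt{n_xn_y}.$$

The value $k=m$ has weight $1/m$. By the Schwarz inequality, its contribution has modulus at most $\frac12\langle n_x+n_y\rangle+2dm$. Hence

$$\big\langle V^\dagger(a_x-Ra_y)^\dagger(a_x-Ra_y)V\big\rangle\le\Big\langle(\sqrt{n_x}-\sqrt{n_y})^2+\frac2m(n_x+n_y)\Big\rangle+8dm .$$

Summed over species, the first term is at most $2\nu\langle u_r(\rho_x)+u_r(\rho_y)\rangle$.

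*Other bonds.* The operator $U^{\dagger j}a^\dagger U^j=U\sqrt{n+j+1}$ differs from $a^\dagger$ by at most $\sqrt j$ in norm. Thus $\langle\kappa_{xy}\rangle$ changes by at most $C\sqrt{m/\nu}\,\langle1+|\rho_x|+|\rho_y|\rangle$, and only if $x,y\in B^+$.

*Sites.* $\langle W_\mu(\rho_x)\rangle$ changes by at most $C(m/\nu)\langle1+|\rho_x|\rangle$, and only if $x\in B^+$.

Finally, $|\rho|\le C(1+u_r)$, while $1/m$, $m/\nu$ and $\theta\ln m$ vanish as $\lambda\to\infty$. The Gibbs variational principle for $\tilde H$, together with (5), gives (4). ∎

Write $E_X=\sum_{x\in X}\langle W(\rho_x)\rangle+\sum_{xy\subset X}\langle\kappa_{xy}\rangle$.

**Lemma 2.** *For all states and all $X\subset\Lambda$:*

(a) $|f-\min W_\mu|\le\epsilon_0$;

(b) $\Delta_X\ge\frac12E_X-\epsilon|X|$;

(c) $\sum_{x\in X}\langle W(\rho_x)\rangle\le C(|X|+\Delta)$.

*Proof.* A mode with mean occupation $\bar n$ has entropy at most $1+\ln(1+\bar n)$. Therefore

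$$F_X\ge\sum_{xy\subset X}\langle\kappa_{xy}\rangle+\sum_{x\in X}\big\langle W_\mu(\rho_x)-C\theta(1+|\rho_x|)\big\rangle,\tag{6}$$

which gives the lower bound on $f$.

Let $\zeta_r$ be the uniform mixture of the one-site number states with $n_i\in\lceil\nu r_i\rceil+\{0,\dots,\lfloor T\rfloor\}$. Its entropy is at least $K\ln(\theta\nu)$. It therefore satisfies $F_{\{x\}}\le W_\mu(r)+\epsilon_0$, and also $\langle u_r\rangle\le\epsilon_0$. Apply Lemma 1 to $\zeta_r^{\otimes\Lambda}$, with $r$ a minimizer of $W_\mu$ and $B$ the set of all bonds. This proves (a). Part (b) follows from (a), (6) and $|\rho|\le C(1+\sqrt W)$.

For (c), let $M\ge1$ and $Y=\{x:\langle W(\rho_x)\rangle>M\}$. Replace the state on $Y$ by $\zeta_{r_1}^{\otimes Y}$ and apply Lemma 1 to the bonds touching $Y$. Every site now has $\langle u_1\rangle\le C\sqrt M$, so $\Delta_{\Lambda\setminus Y}(\omega)\ge-C\sqrt M|Y|$. By (3) and (b),

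$$\Delta(\omega)\ge\tfrac12\sum_{x\in Y}\langle W(\rho_x)\rangle-C\sqrt M\,|Y|\ge\tfrac14\sum_{x\in Y}\langle W(\rho_x)\rangle$$

for a sufficiently large constant $M$. Sites outside $Y$ contribute at most $M$ each. ∎

The error in (b) is proportional to the volume and would swamp the energy of a large interface. The next lemma reduces it to a surface term. Let $\partial A$ be the set of sites of $A$ within lattice distance 2 of $\Lambda\setminus A$.

**Lemma 3.** *For every nonempty $A\subset\Lambda$, every $q$ and every state,*

$$\Delta_A\ge-C\sum_{x\in\partial A}\langle u_q(\rho_x)\rangle-C|\partial A|\Big(\epsilon+\frac1{|A|}\sum_{x\in A}\langle\phi_q(\rho_x)\rangle\Big).\tag{7}$$

*Proof.* By Lemma 2(b) we may assume $E_A\le2\epsilon|A|$, since otherwise $\Delta_A\ge0$.

We tile $\Lambda$ as in Matheron's dead-leaves model [16]. Choose $z_1,z_2,\dots$ independently and uniformly in $\Lambda$. Give each site $x$ the first index $k$ for which $x\in A+z_k$. Let $X_k+z_k$ be the set of sites with index $k$, so that $X_k\subset A$.

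Place a translated copy of $\omega|_{X_k}$ on each tile and take the product state. Let $B$ be the set of bonds between different tiles. Lemma 1 gives

$$\sum_k\Delta_{X_k}(\omega)\ge-C\sum_{x\in B^+}(\bar u_x+\epsilon_0),\tag{8}$$

where $\bar u_x=\langle u_q(\rho_{x-z_k})\rangle_\omega$ and $k$ is the index of $x$. We average both sides over the tiling.

A site $a\in A$ lies in $X_k$ with probability $(1-|A|/|\Lambda|)^{k-1}$. On average it is thus used exactly $|\Lambda|/|A|$ times, and a bond of $A$ is used at most that often. Order the sites of $A$. Strong subadditivity [17] states that conditioning on more sites lowers the conditional entropy, so

$$S(X_k)\ge\sum_{a\in X_k}\big[S(A_{\le a})-S(A_{<a})\big].$$

The average of $\sum_kS(X_k)$ is therefore at least $S(A)|\Lambda|/|A|$. Hence the left side of (8) has average at most $\Delta_A|\Lambda|/|A|$.

Now fix $x$, with index $k$. The position $a=x-z_k$ is uniform on $A$ and independent of $(k,z_1,\dots,z_{k-1})$. If $x\in B^+$, then either $a\in\partial A$, or some $y$ within distance 2 of $x$ has a smaller index. For given $y$, the latter means that the first translate covering $x$ or $y$ covers only $y$. This has probability at most $|\partial A|/|A|$ and is independent of $a$. It follows that

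$$\Delta_A\ge-C\sum_{a\in\partial A}\big(\langle u_q(\rho_a)\rangle+\epsilon_0\big)-C\frac{|\partial A|}{|A|}\sum_{a\in A}\big(\langle u_q(\rho_a)\rangle+\epsilon_0\big).$$

Inserting (2) and $E_A\le2\epsilon|A|$ in the last sum yields (7). ∎

### 2.3 Domain walls

A *labelling* is a map $s:\Lambda\to\{1,\dots,Q\}$, and a *wall* is a bond across which $s$ changes. Given an integer $w\ge1$, let $\Gamma(s)$ be the set of sites $x$ such that $s$ is not constant on $x+[-w,w]^d$.

**Lemma 4.** *There are constants $w,\alpha,\sigma>0$ with the following property. Let $s$ be nonconstant and $\Gamma=\Gamma(s)$. If a state satisfies*

$$\sum_{x\in\Gamma}\langle\phi_{s(x)}(\rho_x)\rangle\le\alpha|\Gamma|,\qquad\sum_{x\in s^{-1}(q)}\langle\phi_q(\rho_x)\rangle\le\alpha\big(|s^{-1}(q)|+|\Gamma|\big)\ \text{ for all }q,\tag{9}$$

*then $\Delta\ge\sigma|\Gamma|$.*

*Proof.* In this proof the constants $C,C_1,C_2$ do not depend on $w$. Let $D_0$ be the set of endpoints of walls, and $D_j$ the set of sites within distance $2j$ of $D_0$. Since $|\Gamma|\le(2w+1)^d|D_0|$, we may assume $\Delta\le|D_0|$. Put

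$$\Phi_j=|D_0|+\sum_{x\in D_j}\langle W(\rho_x)\rangle .$$

Lemma 2(c) gives $|D_0|\le\Phi_j\le C(4j+1)^d|D_0|$. This growth is only polynomial. For any $\chi>0$ there is therefore a number $J=J(\chi)$ such that

$$\Phi_{j+1}\le(1+\chi)\Phi_j\quad\text{for some }j<J.$$

Fix this $j$ and take $w=2J+1$, so that $D_J\subset\Gamma$.

Consider a wall $xy$ with labels $q\ne q'$. The triangle inequality for the seminorm $\|O\|=\langle O^\dagger O\rangle^{1/2}$ gives

$$\big|\sqrt{r_{q,i}}-\sqrt{r_{q',i}}\big|\le\big\|\sqrt{\rho_{ix}}-\sqrt{r_{q,i}}\big\|+\frac{\|a_{ix}-a_{iy}\|}{\sqrt\nu}+\big\|\sqrt{\rho_{iy}}-\sqrt{r_{q',i}}\big\| .$$

Thus $\langle\kappa_{xy}+u_q(\rho_x)+u_{q'}(\rho_y)\rangle\ge c$. Summing over walls and using (2) and (9), we find $|D_0|\le C(E_{D_0}+\alpha|\Gamma|)$. Consequently

$$\Phi_j\le C_1E_{D_j}+C\alpha|\Gamma| .$$

Partition $\Lambda$ into $D_j$ and the sets $A_q=s^{-1}(q)\setminus D_j$. Then $\partial A_q\subset D_{j+1}\setminus D_j$. The second condition in (9) gives

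$$\frac{|\partial A_q|}{|A_q|}\sum_{x\in A_q}\langle\phi_q(\rho_x)\rangle\le\alpha\,\frac{|\partial A_q|}{|A_q|}\big(|A_q|+2|\Gamma|\big)\le3\alpha|\Gamma| .$$

Apply Lemma 2(b) to $D_j$ and Lemma 3 to each nonempty $A_q$. With (2), (3) and (9), we obtain

$$\Delta\ge\tfrac12E_{D_j}-C_2(\Phi_{j+1}-\Phi_j)-C(\alpha+\epsilon)|\Gamma|\ge\Big(\frac1{2C_1}-C_2\chi\Big)\Phi_j-C(\alpha+\epsilon)|\Gamma| .$$

Choose $\chi=1/(4C_1C_2)$, which fixes $w$. The first term on the right is then at least $|\Gamma|/[4C_1(2w+1)^d]$. Taking $\alpha$ and $\epsilon$ small completes the proof. ∎

Let $\mathbb P$ be the distribution of the occupation numbers in the Gibbs state. We convert free energies into probabilities by Hölder's inequality in imaginary time, a device going back to [18]. It avoids any loss as $T\to0$.

**Lemma 5.** *Fix $\alpha,\sigma>0$. Consider at most $Q+1$ observables $G_j=\sum_{x\in X_j}g_{jx}(\rho_x)$ with 2-Lipschitz $g_{jx}$, and numbers $c_j$ and $v_j\ge\max(|X_j|,n)$. Suppose that every state with $\langle G_j\rangle\le c_j+\alpha v_j/2$ for all $j$ has $\Delta\ge\sigma n$. Then, with $c=c(\alpha,\sigma)>0$,*

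$$\mathbb P(G_j\le c_j\text{ for all }j)\le(Q+2)\,e^{-c\lambda n}.$$

*Proof.* The hopping expansion of $Z$ defines a probability measure on periodic paths of occupation numbers, whose marginal at time zero is $\mathbb P$. Let $\tau=\min(\beta,\tau_0)$, with $\tau_0\le1$ chosen below. For a Hamiltonian $H'$ with partition function $Z'$, Hölder's inequality for traces gives

$$Z^{-1}\,\mathrm{Tr}\big(e^{-\tau H'}e^{-(\beta-\tau)H}\big)\le(Z'/Z)^{\tau/\beta}.\tag{10}$$

First let $H'$ be the compression of $H$ to the configurations with $G_j\le c_j+\alpha v_j/2$ for all $j$, with $e^{-\tau H'}=0$ on the others. The left side of (10) is the probability that the path stays in this set throughout $[0,\tau]$. The Gibbs state of $H'$ has $\Delta\ge\sigma n$, so $Z'/Z\le e^{-\beta\nu\sigma n}$. The probability is thus at most $e^{-\tau\nu\sigma n}$.

A hop changes $G_j$ by at most $4/\nu$. A path that starts with all $G_j\le c_j$ and leaves the set must therefore make, for some $j$, at least $\alpha\nu v_j/8$ hops touching $X_j$. Let $H'$ now be $H$ with the amplitudes of these hops multiplied by $e$. The left side of (10) is then the mean of $\exp(\text{number of such hops in }[0,\tau])$.

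We have $H'\ge H-C\nu\sum_x|\rho_x|$, where $x$ runs over $X_j$ and its neighbours. By Lemma 2(c) and $|\rho|\le C(1+\sqrt W)$, every state satisfies

$$\Delta-C\sum_x\langle|\rho_x|\rangle\ge-C'|X_j| .$$

Hence $Z'/Z\le e^{C'\beta\nu|X_j|}$. For $\tau_0\le\alpha/16C'$, Markov's inequality bounds the probability of so many hops by $e^{-\alpha\nu n/16}$. Add the bounds and use $\tau\nu\ge\tau_0\lambda$ and $\nu\ge\lambda$. ∎

A measured configuration defines a labelling $\ell$, where $r_{\ell(x)}$ is the minimizer nearest to $\rho_x$ and ties are broken by index. We now remove its small droplets, so that few labellings remain to be counted.

**Lemma 6.** *For $0<\eta<1$ there is a map $\ell\mapsto s$ such that:*

(a) *$s=\ell$ on $\Gamma(s)$;*

(b) *for each $q$, $\ell=q$ on all but a fraction $\eta$ of $s^{-1}(q)$;*

(c) *its range contains at most $(C/\eta)^n$ labellings with $|\Gamma(s)|=n\ge1$.*

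*Proof.* A *contour* is a component of $\Gamma(\ell)$, with diagonal neighbours counted as adjacent, together with its labels. It is *small* if its diameter is below $L/4$, and *large* otherwise. The *hull* of a small contour consists of the contour and the sites it encloses. We use the following standard geometric facts for $d\ge2$ [11].

- At most $C^j$ contours of $j$ sites contain a given site.
- The hull of a small contour of $j$ sites has at most $j^d$ sites, and $\ell$ takes a single value, the exterior label, on the sites bordering it.
- Hulls are nested or separated, and contain only small contours.
- Overwriting a hull with its exterior label deletes the contours in it and leaves all others unchanged.

We construct a set $\mathcal G$ of retained contours, starting with the large ones. At each stage, $s$ is obtained from $\ell$ by overwriting the hulls of the outermost contours not in $\mathcal G$. Then $\Gamma(s)$ is the union of $\mathcal G$, and (a) holds. If $\mathcal G$ is nonempty it determines $s$, because labels change only within $\Gamma(s)$.

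Suppose that (b) fails for some $q$. The offending sites lie in overwritten hulls contained in $s^{-1}(q)$. If $k_j$ of the corresponding contours have $j$ sites, then $\sum_jk_jj^d>\eta|s^{-1}(q)|$. So some $j$ satisfies

$$k_j\,j^d\ge\eta\,2^{-j}\,|s^{-1}(q)| .$$

Take the smallest such $q$ and $j$, add these $k=k_j$ contours to $\mathcal G$, and repeat. The procedure terminates, and then (b) holds.

Given the previous $s$ and the numbers $q,j,k$, the number of possible batches is at most

$$\binom{|s^{-1}(q)|}{k}C^{jk}\le\Big(\frac{e\,2^jj^d}{\eta}\Big)^kC^{jk}\le(C'/\eta)^{jk}.$$

Summing over $q$ and over the factorizations of the batch size $jk$ only changes $C'$.

A large contour of $j$ sites has $j\ge L/4$, so its $L^d$ possible positions also cost at most $C^j$. If there is no large contour, the initial $s$ is one of $Q$ constants. Finally, there are at most $2^n$ ways to split $n$ into the sizes of the large contours and of the successive batches. This proves (c). ∎

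## 3 Results

**Theorem 1.** *Assume* (H) *and let $0<\eta<1$. There are $\delta,c>0$ such that the following holds for $\lambda\ge1/\delta$, $|\mu-\mu^*|\le\delta$, large $L$ and $1\le n\le L^d$.*

*With probability at least $1-e^{-c\lambda n}$, there is a labelling $s$ with fewer than $n$ walls such that $|\rho_x-r_{s(x)}|\le\eta$ at all but $\eta L^d$ sites.*

*In particular, with probability at least $1-e^{-c\lambda\eta L^{d-1}}$, there is a single $q$ such that $|\rho_x-r_q|\le\eta$ at all but $2\eta L^d$ sites.*

*Proof.* Use Lemma 6 with a parameter $\eta'\le\eta/2$ so small that $\eta'\sup\phi_q\le\alpha/2$ for all $q$. Fix a nonconstant $s$ in its range. If the measured configuration is mapped to $s$, the first sum in (9), taken without expectation, vanishes. The second is at most $\frac\alpha2|s^{-1}(q)|$.

Apply Lemma 5 to these sums, with $v_0=|\Gamma(s)|$ and $v_q=|s^{-1}(q)|+|\Gamma(s)|$. Its hypothesis is supplied by Lemma 4. Hence $s$ occurs with probability at most $(Q+2)e^{-c\lambda|\Gamma(s)|}$. Since $s$ has at most $d|\Gamma(s)|$ walls,

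$$\mathbb P(s\text{ has at least }n\text{ walls})\le(Q+2)\sum_{j\ge n/d}(C/\eta')^je^{-c\lambda j}\le e^{-c'\lambda n}$$

for large $\lambda$.

Next let $G=-\sum_x\min(1,|\rho_x-r_{\ell(x)}|)$. If more than $\eta L^d/2$ sites are farther than $\eta$ from all minimizers, then $G\le-\eta^2L^d/2$. By (2), Jensen's inequality and Lemma 2(b), every state with $\langle G\rangle\le-\eta^2L^d/4$ has $\Delta\ge c\eta^4L^d$ once $\delta$ is small. Lemma 5 bounds the probability of this event by $(Q+2)e^{-c\lambda L^d}$. Together with Lemma 6(b), this proves the first statement.

For the second, take $n=\eta L^{d-1}$. Join two independent uniform sites by a path, defined in a translation-invariant way, with at most $L$ steps along each axis. The mean number of walls on it is at most $Ln/L^d=\eta$. The volume fractions $\pi_q$ of the labels therefore obey $\max_q\pi_q\ge\sum_q\pi_q^2\ge1-\eta$. ∎

**Theorem 2.** *Assume* (H) *with $Q\ge2$, and let $0<\eta<\frac14\min_{q\ne q'}|r_q-r_{q'}|$. There are $\delta$ and $\lambda_0$ such that, for all $\nu\ge\lambda_0$ and $0<T\le\nu/\lambda_0$, the following holds in the ball $|\mu-\mu^*|<\delta$.*

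(a) *Wherever $p$ is differentiable, the density $\nabla p$ lies within $\eta$ of some $r_q$.*

(b) *Let $v=(r_1-r_2)/|r_1-r_2|$. Every path in the ball from $\mu^*-\delta v/2$ to $\mu^*+\delta v/2$ meets a first-order transition. At that point $\nabla p$ has two limit values, within $\eta$ of two different minimizers.*

*Proof.* (a) The particle numbers commute with $H$. At a point of differentiability, the exponential Markov inequality thus shows that $\bar\rho=L^{-d}\sum_x\rho_x$ converges to $\nabla p$ in probability.

By Lemma 2(c), $L^{-d}\sum_x|\rho_x|^2\le C$ with probability at least $1/2$. Intersect this event with the last event of Theorem 1, taken with parameter $\eta_1$. There the Schwarz inequality gives $|\bar\rho-r_q|\le C\sqrt{\eta_1}$. Choose $\eta_1$ so that this is below $\eta$.

(b) Let $\mathcal M_q$ be the closure of the set of points of differentiability with $|\nabla p-r_q|\le\eta$. A convex function is differentiable almost everywhere, so these sets cover the ball. By Lemma 2(a), every subgradient $g_\pm$ at $\mu^*\pm\delta v/2$ satisfies

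$$v\cdot g_+\ge v\cdot r_1-4\epsilon_0/\delta,\qquad v\cdot g_-\le v\cdot r_2+4\epsilon_0/\delta .$$

If one $\mathcal M_q$ contained both endpoints, we would have $|r_1-r_2|\le2\eta+8\epsilon_0/\delta$. This is false for large $\lambda$. Since the path is connected, it must meet $\mathcal M_q\cap\mathcal M_{q'}$ for some $q\ne q'$. ∎

Now fix the particle numbers at a density between the two coexisting values. By the equivalence of ensembles [19], this sector has grand canonical probability $e^{-o(L^d)}$. Theorem 1 then shows that the canonical state consists of nearly pure domains with only $o(L^d)$ walls. The mixture thus separates in space.

Conversely, if $h$ is positive definite, $\min W_\mu$ is continuously differentiable in $\mu$. Lemma 2(a) and convexity then force any density jump to vanish as $\lambda\to\infty$, uniformly for bounded $\mu$.

We apply these results to paraexcitons ($p$) and orthoexcitons ($\pm$), with arbitrary masses. For $i,j\in\{+,-\}$ put

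$$\tilde h_{ij}=h_{ij}-\frac{h_{pi}h_{pj}}{h_{pp}},\qquad y_\pm=\sqrt{\tilde h_{\pm\pm}},$$

and assume $\tilde h_{\pm\pm}>0$. Choose $\bar\mu>0$, $\mu_p^*>\bar\mu\max(h_{p\pm}/y_\pm)$ and $\mu^*_\pm=\bar\mu y_\pm+h_{p\pm}\mu^*_p/h_{pp}$. Then

$$W=\frac{(h_{pp}\rho_p+h_{p+}\rho_++h_{p-}\rho_--\mu_p^*)^2}{2h_{pp}}+\frac{(y_+\rho_++y_-\rho_--\bar\mu)^2}2+(\tilde h_{+-}-y_+y_-)\rho_+\rho_- .$$

Hypothesis (H) therefore holds with $Q=2$ whenever

$$h_{+-}>\frac{h_{p+}h_{p-}}{h_{pp}}+\sqrt{\Big(h_{++}-\frac{h_{p+}^2}{h_{pp}}\Big)\Big(h_{--}-\frac{h_{p-}^2}{h_{pp}}\Big)} .\tag{11}$$

The two minimizers are

$$\rho_\pm=\frac{\bar\mu}{y_\pm},\qquad\rho_\mp=0,\qquad\rho_p=\frac{\mu_p^*-\bar\mu\,h_{p\pm}/y_\pm}{h_{pp}} .\tag{12}$$

Condition (11) is the known mean-field instability threshold [20]. By Theorem 2, it implies a phase transition of the Hamiltonian (1). For $|\tilde h_{+-}|<y_+y_-$ the matrix $h$ is positive definite, so the threshold is sharp for jumps of order one. Without paraexcitons, the same argument gives the criterion $h_{+-}>\sqrt{h_{++}h_{--}}$.

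The couplings of [2] give $y_+y_-\approx0.60\,h_{pp}$. In the three cases considered there, $\tilde h_{+-}/h_{pp}$ is approximately (i) $0.25$, (ii) $0.48$ and (iii) $1.66$. The matrix $h$ is positive definite in cases (i) and (ii), while case (iii) satisfies (11).

In the local density approximation, the density profile in a trap is $\nabla p(\mu-V(\mathbf r))$. With the exact pressure, Theorem 2(a) forbids intermediate compositions near the transition. In the regime of our theorems, the overlap of the two ortho components is thus limited to a small admixture and to the interface. By (12), the paraexciton density has a step of leading size

$$\frac{\bar\mu}{h_{pp}}\left|\frac{h_{p+}}{y_+}-\frac{h_{p-}}{y_-}\right|$$

between the phases. This vanishes for the symmetric couplings of [2]. A paraexciton depletion of order one, such as would distort the spectrum, then cannot arise from a bulk region of overlap.

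## 4 Conclusion and outlook

We have proved that a weakly interacting Bose mixture has a first-order demixing transition in $d\ge2$ dimensions, for any number of species and without symmetry between them. The quantum Hamiltonian is treated without decoupling or Thomas–Fermi approximation, and the bounds are uniform from $T\to0$ up to a fixed fraction of the degeneracy temperature. In a volume $L^d$, configurations that are not dominated by one phase are exponentially rare in $L^{d-1}$.

The lattice spacing is arbitrary but fixed, and $\lambda_0$ depends on it. We have not evaluated $\lambda_0$, so we cannot say whether the densities and temperature used in [2] lie in the proved regime. The argument neither assumes nor establishes off-diagonal long-range order in the separate phases. The continuum limit, and the structure and luminescence of the interface itself, remain to be treated.
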